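\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,prl]{revtex4-1}
\usepackage{amsmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Total second harmonic conversion in two-dimensional lattices of repulsive magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this Letter, we prove that an undamped triangular lattice of repulsive magnets, shaken at small amplitude along one edge, can transfer all the injected energy from a shear wave to a longitudinal wave of twice the frequency. In this lattice, Jiao and Gonella observed a weak second harmonic made of a forced and a homogeneous component. For their parameters and a drive at 54.6 Hz, the forced component becomes resonant, runs back to the edge and is reflected as the homogeneous one. We show that tone bursts of finite aperture and arbitrary smooth real envelope are then converted with an efficiency that tends to one. We also construct exact time-periodic solutions of the untruncated equations of motion in which the fundamental and the forced component decay as the inverse distance, and the efficiency is exactly one.
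\end{abstract}

\maketitle

Periodic structures with nonlinear bonds can move energy from one frequency to another. This ability has been used to rectify sound \cite{Liang} and to activate wave modes and propagation directions that the drive cannot reach by itself \cite{GaneshJMPS,GaneshAPL}. Arrays of magnets are a convenient setting for such effects, because their interaction law is smooth, measurable and strongly anharmonic \cite{Chong,JG}.

For weak quadratic nonlinearity, the basic process is second harmonic generation (SHG). Away from resonance, a fundamental of amplitude $\ep$ produces a forced component, with twice its wavevector, and a homogeneous component, which obeys the dispersion relation. Both are of order $\ep^2$ \cite{GaneshJMPS}. Jiao and Gonella \cite{JG} resolved the two components in a triangular magnet lattice. They found a mostly longitudinal, vertically directed second harmonic on top of a dominant, mostly shear fundamental. Stronger exchange requires phase matching \cite{Armstrong}, which has been studied in lattices by formal multiple-scale expansions \cite{Konotop,Fronk}. In negative-index optics, the matched harmonic travels against the pump. Coupled-mode theory then predicts a frequency-doubling mirror, which is perfect in a half-space and in which the pump decays as the inverse distance \cite{Agranovich,Popov}. Pulses in finite slabs have also been examined \cite{PopovPulse}. We borrow this backward-wave mechanism.

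These predictions rest on truncated equations, which cannot decide whether conversion is really complete: as the pump dies out, the retained terms eventually fall below the discarded ones. The rigorous results known to us do not settle the question. Error estimates for interacting pulses cover finite slow times in lattices without a boundary \cite{Giannoulis}, and the exact radiating states of driven chains in Ref.~\cite{DKV} are continuations of the linear response. In this Letter, we establish total conversion in the full nonlinear model of Ref.~\cite{JG}. We first find the exact condition for backward phase matching normal to the edge. We then prove an efficiency formula for two-dimensional tone bursts started from rest. Finally, we construct steady states from which the driving frequency is entirely absent at infinity. In both settings the homogeneous component is of order $\ep$ rather than $\ep^2$, and it replaces the fundamental. The proofs are in the Supplemental Information (SI).

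The system is a half-plane of magnets of mass $m$ and spacing $L_0$, each tied to the ground by a spring $k_f$. Neighbors repel with force $f(r)=\beta r^{-\alpha}$. We measure length in units of $L_0$ and time in units of $[mL_0/f(L_0)]^{1/2}$, and we set $\kappa=k_fL_0/f(L_0)$. The lattice vectors are $\be_1=(1,0)$ and $\be_{2,3}=(\pm1/2,\sqrt3/2)$, and the sites of row $n\ge0$ are $\mathbf r=(x,\sqrt3n/2)$ with $x\in\mathbb Z+n/2$. The motion of row $0$ is prescribed. For $n\ge1$,
\begin{equation}\label{eom}
\ddot\bu_{\mathbf r}+\kappa\bu_{\mathbf r}=\sum_{\be=\pm\be_l}\nabla V(\be+\bu_{\mathbf r+\be}-\bu_{\mathbf r}),
\end{equation}
where $V(\mathbf r)=|\mathbf r|^{1-\alpha}/(\alpha-1)$. The data of Ref.~\cite{JG} give $\alpha=4.5824$, $\kappa=0.8306$ and a time unit of $5.463$ ms. We refer to these values as the specimen.

A wave with phase $\omega t-qx-kn$ has bond phases $\theta_1=q$ and $\theta_{2,3}=k\pm q/2$. The dynamical matrix, including the static repulsion, is
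\begin{equation*}
\bD(q,k)=\kappa\mathbf I+\sum_{l=1}^3 4\sin^2\frac{\theta_l}{2}\,\big[(\alpha+1)\be_l\otimes\be_l-\mathbf I\big].
\end{equation*}
Its eigenvalues $\Omega_S^2\le\Omega_L^2$ define the shear and longitudinal branches. At $q=0$ they are polarized along $\hx$ and $\hy$, and
\begin{equation*}
\Omega_S^2=\kappa+4s\sin^2\frac k2,\qquad \Omega_L^2=\kappa+4\ell\sin^2\frac k2,
\end{equation*}
with $s=(\alpha-3)/2$ and $\ell=(3\alpha-1)/2$. We take $\alpha\ge4$, which includes point dipoles.

The forced harmonic of a shear wave falls on the longitudinal branch when $\Omega_L(2q,2k)=2\Omega_S(q,k)$. At $q=0$, with $\xi=\sin^2(k/2)$, this reads
\begin{equation}\label{match}
16\ell\xi^2-16(\alpha+1)\xi+3\kappa=0 .
\end{equation}
The harmonic travels backward when $2k$ lies beyond the zone boundary, that is, when $1/2<\xi<1$. On this interval the left side of Eq.~\ref{match} increases from $3\kappa-2\alpha-10$ to $16s+3\kappa$. Hence a backward-matched wavenumber $k_*\in(\pi/2,\pi)$ exists if and only if $\kappa<2(\alpha+5)/3$, and it is unique. We assume throughout that
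\begin{equation}\label{hyp}
\alpha\ge4,\qquad 0<\kappa<\tfrac23(\alpha+5),
\end{equation}
and we write $\omega_*=\Omega_S(0,k_*)$. The root obeys $\xi<(\alpha+1)/\ell\le10/11$, so $\sin^2k_*>1/4$. Since $4\omega_*^2=4\kappa+16s\xi=\kappa+4\ell\sin^2k_*$, it follows that
\begin{equation}\label{gap}
4\omega_*^2>\kappa+4s,\qquad 16\omega_*^2>\kappa+4\ell .
\end{equation}
Shear waves are therefore evanescent from the second harmonic on, and longitudinal waves from the fourth. The specimen has $\xi=0.847$, $k_*=2.338$ and $\omega_*=1.874$. This is $54.6$ Hz, close to the $50$ Hz carrier used in Ref.~\cite{JG}.

We now turn to the nonlinear response. Three waves take part: the fundamental $(q,k)$, the forced component $(2q,2k)$, and its reflection $(2q,-2k)$, which is the homogeneous component. In the coordinates $(x,n)$ we write their group velocities as $(v_1,v)$, $(w_1,-w)$ and $(w_1,w)$. At $q=0$ we have $v_1=w_1=0$ and
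\begin{equation*}
v=\frac{s\sin k_*}{\omega_*}>0,\qquad w=-\frac{\ell\sin2k_*}{2\omega_*}>0 .
\end{equation*}
The $k$-derivative of the mismatch is $-2(v+w)\ne0$, so the matched pair $(k,\omega)$ continues smoothly to small $q$. So do the real unit polarizations $\bd_A,\bd_B,\bd_C$ of the three waves, which start from $\hx,\hy,\hy$. The coupling constant is
\begin{equation}\label{g}
g=-\frac1\omega\sum_{l=1}^3\sin^2\frac{\theta_l}2\,\sin\theta_l\,\nabla^3V(\be_l)[\bd_A,\bd_A,\bd_B].
\end{equation}
At $q=0$ it equals $\sqrt3(\alpha^2-1)\xi\sin k_*/(4\omega_*)$, which is positive. The specimen has $v=0.304$, $w=1.700$ and $g=2.82$.

Let $(T,X,N)=\ep(t,x,n)$, and let $F(T,X)$ be any nonzero smooth real function with compact support in $(0,T_0)\times\mathbb R$. The lattice starts from rest, and the edge executes the tone burst
\begin{equation}\label{burst}
\bu|_{n=0}=\ep F(T,X)\,\bd_A\cos(\omega t-qx).
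\end{equation}
The second harmonic at the edge is described by the solution $G$ of the Riccati equation
\begin{equation}\label{riccati}
(v+w)(G_T+c_0G_X)=g\,(vF^2-wG^2),
\end{equation}
with $G=0$ for $T\le0$ and $c_0=(vw_1+wv_1)/(v+w)$. It launches the homogeneous beam
\begin{equation*}
\bu_h=\frac\ep2\,C\,\bd_C\cos[2(\omega t-qx+kn)+\vartheta_0],
\end{equation*}
where $C=G(T-N/w,\,X-w_1N/w)$ and $\vartheta_0$ is a constant reflection phase. Let $E$ denote the harmonic energy of the half lattice with clamped edge, and let $l_0$ be the width in $X$ of the support of $F$ plus $|c_0|T_0$.

\emph{Result 1.} Let $q=0$. For each fixed $T>T_0$, the solution of Eqs.~\ref{eom} and \ref{burst} satisfies, at time $t=T/\ep$,
\begin{equation*}
\frac{E[\bu_h]}{E[\bu]}=1-\eta+O(\ep),\qquad \frac{E[\bu-\bu_h]}{E[\bu]}=\eta+O(\ep)
\end{equation*}
as $\ep\to0$, where
\begin{equation}\label{eta}
\eta=\frac{(v+w)\int G(T,X)\,dX}{gv\iint F^2}\le\frac{(v+w)^2\,l_0}{g^2vw\,(T-T_0)\iint F^2}.
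\end{equation}
The same holds for all sufficiently small $|q|$ if, in addition,
\begin{equation}\label{extra}
9\omega_*^2>\kappa+4\ell,\qquad \Omega_L^2(0,3k_*)\ne\omega_*^2 .
\end{equation}

The specimen meets both conditions, since $31.6>26.3$ and $4.08\neq3.51$. By taking $T$ large and then $\ep$ small, one brings the converted fraction as close to one as desired. The shape, duration and width of the envelope need no tuning. The reason is that the harmonic leaves the pump through its trailing end, and after reflection it is no longer matched to that pump, so it cannot convert back.

Result 1 also quantifies the difference in directivity between the two harmonics. Expanding the eigenvalues of $\bD(q,k)$ in $q$, the coefficients of $q^2$ in $\Omega_S^2$ and $\Omega_L^2$ are, respectively,
\begin{align*}
\alpha&+\tfrac s4\cos k-\tfrac34(\alpha+1)\cos^2\tfrac k2,\\
-1&+\tfrac\ell4\cos k+\tfrac34(\alpha+1)\cos^2\tfrac k2 .
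\end{align*}
For the specimen, the first is $3.80$ at $k_*$ and the second is $0.96$ at $2k_*$. To first order in $q$, the shear beam leaves at an angle $7.7q$ from the normal and the longitudinal beam at $0.35q$. The energy thus changes frequency and polarization, and it emerges about $22$ times closer to the normal.

The efficiency in Result 1 reaches one only in a limit. Under steady driving it can equal one at nonzero amplitude, with every harmonic and every order of the force law retained. We take $q=0$ and exclude the single value $k_*=3\pi/4$, which is not that of the specimen.

\emph{Result 2.} For every sufficiently small $\ep>0$ there are a frequency $\omega=\omega_*+O(\ep^2)$, an amplitude $A_0=\ep v^{-1/2}+O(\ep^2)$, and an exact $2\pi/\omega$-periodic solution of Eq.~\ref{eom}, uniform along each row, with $\bu_0=A_0\hx\cos\omega t$ and
\begin{multline}\label{steady}
\bu_n=P(\omega t+Kn)\,\hy+\frac{A_0}{1+n/n_c}\Big[\hx\cos(\omega t-\psi_n)\\
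-\tfrac12\sqrt{v/w}\;\hy\cos2(\omega t-\psi_n)+O(\ep)\Big]
\end{multline}
uniformly in $n\ge0$ and $t$. Here $n_c=\sqrt{vw}/(gA_0)$, and both $K$ and $\psi_{n+1}-\psi_n$ equal $k_*+O(\ep^2)$. The first term is an exact longitudinal traveling wave of period $\pi/\omega$, with
\begin{equation*}
P(\tau)=\tfrac12\sqrt{v/w}\,A_0\cos(2\tau+\text{const})+O(\ep^2).
\end{equation*}
The edge supplies the mean power $\omega_*^2\ep^2/2$ per site, and this wave carries all of it to infinity.

The three terms in Eq.~\ref{steady} are the homogeneous component, the fundamental and the forced component. The last two have the profile found by coupled-mode theory in optics \cite{Popov}. What Result 2 adds is that the error decays with them, in the presence of a reflected wave that does not decay. That wave shifts the resonance and parametrically pumps an incoming shear wave, and both effects must be controlled on the whole half-line. The components that coexist in Ref.~\cite{JG} are here separated in space, since only the homogeneous one survives for $n\gg n_c$. For the specimen with $A_0=0.2$ mm, the leading-order formulas give $n_c\approx13$ rows and an outgoing amplitude of $0.21A_0$.

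In summary, we have shown that the magnet lattice of Ref.~\cite{JG}, with its parameters unchanged, is a perfect shear-to-longitudinal frequency doubler near $54.6$ Hz. Conversion is asymptotically complete for tone bursts and exactly complete for a family of steady states. These statements concern the undamped, half-infinite, nearest-neighbor model with a drive distributed along the edge. We have not estimated how small $\ep$ must be, and we make no claim on the stability of the steady states. The quoted numbers are evaluations of closed formulas. An experimental test would need a specimen several times deeper than $n_c$ and little damping over that distance.

\clearpage
\onecolumngrid
\section*{Supplemental Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Both proofs use two elementary facts. The first is that $\bD\ge\kappa\mathbf I$. Put $t_l=4\sin^2(\theta_l/2)$, $\Sigma_1=\sum t_l$ and $\Sigma_2=\sum_{l<j}t_lt_j$. Because $\theta_2=\theta_1+\theta_3$, the numbers $\sqrt{t_l}$ obey the triangle inequalities, and Heron's formula gives $\Sigma_1^2\le4\Sigma_2$. The least eigenvalue of $\sum t_l\be_l\otimes\be_l$ is $\frac12[\Sigma_1-(\Sigma_1^2-3\Sigma_2)^{1/2}]\ge\Sigma_1/4$, and $\alpha+1\ge4$ gives the claim. Extending displacements by zero shows that the stiffness operator $\mathcal D$ of the clamped half lattice is bounded and satisfies $\mathcal D\ge\kappa$.

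The second fact is the value of the resonant forces. Let $\phi=\omega t-qx-kn$ and $\bu=A\bd_A\cos\phi-\frac12B\bd_B\cos2\phi$. Across a bond $\be_l$ with midpoint phase $\phi'$, the relative displacement is $2A\sin(\theta_l/2)\,\bd_A\sin\phi'-B\sin\theta_l\,\bd_B\sin2\phi'$. With $\chi_l=\nabla^3V(\be_l)[\bd_A,\bd_A,\bd_B]$, the quadratic bond force contains $-\chi_lAB\sin(\theta_l/2)\sin\theta_l\cos\phi'$ along $\bd_A$ and $-\chi_lA^2\sin^2(\theta_l/2)\cos2\phi'$ along $\bd_B$. We subtract the values at $\phi'=\phi+\theta_l/2$ from those at $\phi'=\phi-\theta_l/2$ and sum over $l$. The resonant forces on a site are
\begin{equation}\label{forces}
2\omega gAB\sin\phi\ \text{ along }\bd_A,\qquad 2\omega gA^2\sin2\phi\ \text{ along }\bd_B .
\end{equation}
For complex amplitudes they read $\re(-2i\omega g\bar ABe^{i\phi})$ and $\re(-2i\omega gA^2e^{2i\phi})$. At $q=0$, $\chi_2=\chi_3=\partial_x^2\partial_yV(\be_2)=-\sqrt3(\alpha^2-1)/8$, which gives the value of $g$ quoted after Eq.~\ref{g}.

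\medskip
\noindent\textbf{Proof of Result 1.} We build an approximate solution that meets the edge condition exactly, and then bound the error.

\emph{Envelopes.} Along each line $X-c_0T=\text{const}$, Eq.~\ref{riccati} is an ordinary differential equation whose solution stays nonnegative and bounded. Hence $G$ is global and smooth. For $T>T_0$ it is supported in an interval of length $l_0$, and $1/G$ grows at the rate $gw/(v+w)$ wherever $G>0$. Thus $G\le(v+w)/[gw(T-T_0)]$, which is the inequality in Eq.~\ref{eta}. Define
\begin{equation*}
A=F/\Lambda,\qquad B=G/\Lambda,\qquad \Lambda=1+gNG/v,
\end{equation*}
with $F$ and $G$ evaluated at $(T-N/v,\,X-v_1N/v)$. Differentiating and using Eq.~\ref{riccati} gives
\begin{equation}\label{env}
(\partial_T+v_1\partial_X+v\partial_N)A=-gAB,\quad(\partial_T+w_1\partial_X-w\partial_N)B=gA^2,\quad(\partial_T+w_1\partial_X+w\partial_N)C=0,
\end{equation}
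with $A=F$ and $B=C=G$ at $N=0$. The reduction of the real SHG equations to a Riccati equation is classical; see Ref.~\cite{Konotop}, where it is attributed to Sukhorukov.

\emph{Reflection.} Put $\tau=\omega t-qx$. At $q=0$, by Eq.~\ref{gap}, the linear solutions proportional to $e^{2i\tau}$ are spanned by the two longitudinal waves, one decaying shear solution and one growing shear solution. This persists for small $q$. The decaying solution is polarized nearly along $\hx$, so we can write $\bd_B=\varrho\,\bd_C+\bd_E$, where $\bd_E\mu^ne^{2i\tau}$ is a linear solution with $|\mu|<1$. The linear field $(-\bd_Be^{-2ikn}+\varrho\,\bd_Ce^{2ikn}+\bd_E\mu^n)e^{2i\tau}$ vanishes on the edge and so carries no power. Its power at large $n$ is proportional to $w(|\varrho|^2-1)$, whence $\varrho=e^{i\vartheta_0}$. For $q=0$ we have $\varrho=1$ and $\bd_E=0$. Set
\begin{equation*}
\bu^{(1)}=A\bd_A\cos\phi-\tfrac12B\bd_B\cos2\phi+\tfrac12\re\big[\big(\varrho\,C\bd_Ce^{2ikn}+G(T,X)\bd_E\mu^n\big)e^{2i\tau}\big].
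\end{equation*}
Then $\ep\bu^{(1)}$ satisfies Eq.~\ref{burst} exactly and Eq.~\ref{eom} to order $\ep$.

\emph{Second order.} At order $\ep^2$, the terms without a factor $\mu^n$ are smooth envelopes times $e^{i(j\tau-lkn)}$, and their conjugates. Each can be cancelled by a term of the same form in a correction $\ep^2\bu^{(2)}$, provided that it lies in the range of $\bD(jq,lk)-j^2\omega^2$. For $(j,l)=(1,1)$ and $(2,\pm2)$ this matrix has a one-dimensional kernel. By Eq.~\ref{forces}, the three solvability conditions are exactly Eq.~\ref{env}.

The other pairs are $(0,0)$, $(0,4)$, $(1,-3)$, $(3,3)$, $(3,-1)$, $(4,0)$ and $(4,\pm4)$. For $j=0$ and $j=4$ the matrix is invertible, by $\bD\ge\kappa\mathbf I$ and Eq.~\ref{gap}. For odd $j$ and $q=0$, mirror symmetry makes the source parallel to $\hx$. The shear entry of the matrix is then nonzero, by $\cos3k_*\ne\cos k_*$ and Eq.~\ref{gap}. For odd $j$ and small $q\ne0$, the whole matrix is invertible by Eq.~\ref{extra}.

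Two defects remain. The correction does not vanish on the edge, and for $q\ne0$ there are sources containing $\mu^n$. In these sources we set $N=0$ in the envelopes, at a cost $O(\ep^3n|\mu|^n)$. To remove both defects we need, for each $0\le j\le4$, a bounded solution of the linear recurrence in $n$ at frequency $j\omega$ and wavenumber $jq$, with a given value at $n=0$ and a given exponentially decaying source.

For $q=0$ there is no source, and each of the two scalar recurrences has a characteristic root of modulus at most one. For small $q\ne0$ there are three cases. If $j=0,3,4$, then $j^2\omega^2$ lies below or above both branches, so the Dirichlet problem is invertible on square-summable sequences. If $j=1$, the frequency crosses both branches transversally, so the four roots are simple and unimodular and every solution is bounded. If $j=2$, variation of constants gives a bounded particular solution, and the outgoing and decaying waves adjust its edge value. We multiply these solutions by a smooth cutoff in $N$ that equals one near $N=0$, and add them to $\bu^{(2)}$.

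The function $\bu^a=\ep\bu^{(1)}+\ep^2\bu^{(2)}$ now satisfies the initial and edge conditions exactly. On a bounded interval of $T$, its residual in Eq.~\ref{eom} is $O(\ep^3)$ on $O(\ep^{-2})$ sites, apart from exponentially small tails in $n$.

\emph{Error.} Add a constant phase $\vartheta$ to $\tau$, also in the drive, and regard each displacement as an element of the Banach algebra $H^1$ of $2\pi$-periodic functions of $\vartheta$, with norm $|\cdot|$. Define
\begin{equation*}
\Delta R(x,n,\vartheta)=R(x+1,n,\vartheta+q)-R(x,n,\vartheta),\qquad\|R\|^2=\sum_{\text{sites}}|R|^2,\qquad\|R\|_*=\|R\|+\ep^{-1}\|\Delta R\| .
\end{equation*}
The shift in $\Delta$ leaves $\tau$ fixed and moves $X$ by $\ep$. Hence $|\Delta\bu^a|=O(\ep^2)$, and the residual has $\|\cdot\|_*$ norm $O(\ep^2)$. Summation along a row gives $\sup|R|^2\le2\|R\|\,\|\Delta R\|\le2\ep\|R\|_*^2$.

The error $R=\bu-\bu^a$ vanishes on the edge and solves $\ddot R+\mathcal DR=\mathcal M(\bu^a,R)R-\text{residual}$, where $\mathcal M$ is local and smooth and $\mathcal M(0,0)=0$. As long as $\|R\|_*\le\ep^{1/2}$ we have $\sup|R|\lesssim\ep$, and therefore
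\begin{equation*}
\|\mathcal MR\|\lesssim\ep\|R\|,\qquad\|\Delta(\mathcal MR)\|\lesssim\ep\|\Delta R\|+\ep^2\|R\|+\sup|R|\,\|\Delta R\|\lesssim\ep^2\|R\|_* .
\end{equation*}
Since $\mathcal D\ge\kappa$ commutes with $\Delta$, Duhamel's formula gives $\|R\|_*+\|\dot R\|_*\lesssim\int_0^t(\ep\|R\|_*+\ep^2)\,dt'$. By Gronwall's inequality the left side is $O(\ep)$ for $t\le T/\ep$. For small $\ep$ the threshold $\ep^{1/2}$ is thus never reached. Setting $\vartheta=0$, we conclude that $\bu-\ep\bu^{(1)}$ and its time derivative are $O(\ep)$ in the square-sum norm.

\emph{Energy.} The rows next to the edge and the evanescent layer contribute $O(\ep)$. Distinct normal modes are orthogonal in energy, so summation by parts bounds the cross terms by $O(\ep)$. The remaining Riemann sums give, up to $O(\ep)$,
\begin{equation*}
E[\bu_h]=\frac{\omega^2}2\iint C^2\,dX\,dN,\qquad E[\bu-\bu_h]=\frac{\omega^2}2\iint(A^2+B^2)\,dX\,dN,
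\end{equation*}
and $E[\bu]$ is their sum. By Eq.~\ref{env}, the first integral is $w\int_0^T\!\!\int G^2$ and the second is $\int_0^T\!\!\int(vF^2-wG^2)$. By Eq.~\ref{riccati}, the second also equals $g^{-1}(v+w)\int G(T,X)\,dX$. This proves Result 1. \hfill$\square$

\medskip
\noindent\textbf{Proof of Result 2.} We treat the row index as an evolution variable and reduce to the four propagating waves. We then tune the frequency to an exact resonance on the background of the outgoing wave, and find an orbit that joins the edge to that wave. In this proof $k=k_*$ and $\gamma=g/(v\sqrt w)$.

\emph{Center manifold.} For $\bu_n=U_n(\tau)$ with $\tau=\omega t$, Eq.~\ref{eom} becomes
\begin{equation}\label{rows}
(\omega^2\partial_\tau^2+\kappa)U_n=\Phi(U_{n+1}-U_n)-\Phi(U_n-U_{n-1}),\qquad\Phi(U)=\sum_{l=2,3}[\nabla V(\be_l+U)-\nabla V(\be_l)],
\end{equation}
and $S=\Phi'(0)=\operatorname{diag}(s,\ell)$ is invertible. Let $H^r$ now be the Sobolev space of $2\pi$-periodic $U$ whose $x$ component has only odd harmonics and whose $y$ component has only even ones. By mirror symmetry, $\Phi$ preserves this class. Solving Eq.~\ref{rows} for $U_{n+1}$ defines, near zero, a smooth map $(U_{n-1},U_n)\mapsto(U_n,U_{n+1})$ from $H^3\times H^3$ to $H^3\times H^1$. It commutes with shifts of $\tau$.

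We use the following theorem of James \cite{James}. Let $L$ be a closed operator on a Hilbert space, with spectrum both on and off the unit circle, such that some annulus around the circle contains no spectrum off the circle. Let $Q(y,\nu)$ be $C^r$, $r\ge2$, from a neighborhood of zero in $\operatorname{dom}L\times\mathbb R$ to the Hilbert space, with $Q(0,\nu)=0$ and $D_yQ(0,0)=0$. Then, for small $\nu$, the map $y\mapsto Ly+Q(y,\nu)$ has a locally invariant manifold in $\operatorname{dom}L$ through zero. It is a graph over the center subspace, jointly $C^r$ with $\nu$, and tangent to that subspace at $\nu=0$. It inherits the unitary symmetries of the map.

Here $\nu=\omega-\omega_*$, we fix $r$ large, and $L$ is closed with domain $H^3\times H^3$. On the $j$th harmonic the linearized recurrence is $U_{n+1}+U_{n-1}=m_jU_n$, where $m_j=2+(\kappa-j^2\omega^2)/s_j$, with $s_j=s$ for odd $j$ and $s_j=\ell$ for even $j$. The nonzero spectrum of $L$ consists of the roots of $\mu+1/\mu=m_j$. By $\kappa>0$ and Eq.~\ref{gap}, the infimum of $|m_j|$ over $|j|\ne1,2$ exceeds $2$. The theorem therefore applies. The center subspace consists of the values at $n=0,1$ of the waves
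\begin{equation}\label{modes}
U^x=v^{-1/2}\re\big[(ae^{-ikn}+ce^{ikn})e^{i\tau}\big],\qquad U^y=\tfrac12w^{-1/2}\re\big[(pe^{2ikn}-be^{-2ikn})e^{2i\tau}\big].
\end{equation}
Thus $a$ is the fundamental, $b$ the forced component, $p$ the homogeneous component, and $c$ an incoming shear wave.

\emph{Normal form.} A shift of $\tau$ by $\varphi$ multiplies $a,c$ by $e^{i\varphi}$ and $b,p$ by $e^{2i\varphi}$. The only quadratic terms allowed by this symmetry are $\bar ab,\bar ap,\bar cb,\bar cp$ in the equations for $a,c$, and $a^2,ac,c^2$ in those for $b,p$. Since $e^{4ik}\ne1$, an equivariant near-identity change of variables removes all but one in each equation.

By variation of constants, a force $\re(fe^{i\tau})\hx$ on a row changes $a$ by $f/(2i\omega_*\sqrt v)$, and a force $\re(fe^{2i\tau})\hy$ changes $b$ by $f/(2i\omega_*\sqrt w)$. Eq.~\ref{forces} then gives the surviving coefficients for $a,b$. The reflection $n\to-n$, $U^y\to-U^y$ gives those for $c,p$. We diagonalize the linear part, scale all four amplitudes by $\ep$, and put $\omega=\omega_*+\ep\delta$ with $|\delta|\le1$. The map from one row to the next is
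\begin{equation}\label{nf}
\begin{aligned}
a^+&=e^{-ik}[a-\ep(i\delta a/v+\gamma\bar ab)]+O(\ep^2),&b^+&=e^{-2ik}[b+\ep(2i\delta b/w-\gamma a^2)]+O(\ep^2),\\
c^+&=e^{ik}[c+\ep(i\delta c/v+\gamma\bar cp)]+O(\ep^2),&p^+&=e^{2ik}[p-\ep(2i\delta p/w-\gamma c^2)]+O(\ep^2).
\end{aligned}
\end{equation}
The remainders are $O(\ep^2)$ in $C^3$ on bounded sets.

\emph{Elimination of $p$.} Let $\langle\cdot\rangle$ be the mean over $\tau$. Multiplying Eq.~\ref{rows} by $\partial_\tau U_n$ and using that $\Phi$ is a gradient shows that the transmitted power
\begin{equation*}
J=-\omega\langle\Phi(U_{n+1}-U_n)\cdot\partial_\tau U_n\rangle=\tfrac12\omega_*^2\ep^2\big[|a|^2-|b|^2-|c|^2+|p|^2+O(\ep)\big]
\end{equation*}
is independent of $n$. We fix $J=\omega_*^2\ep^2/2$, and after each step we shift $\tau$ so that $p$ is real and positive. This defines a section with coordinates $z=(a,b,c)$, on which $p=(1-|a|^2+|b|^2+|c|^2)^{1/2}+O(\ep)$. We work on the star-shaped set $|z|\le3$, $|a|^2-|b|^2-|c|^2\le1/2$. The shift removed at each step is $\Gamma(z)=k-\ep\delta/w+O(\ep|c|^2+\ep^2)$. Up to $O(\ep|c|^2|z|+\ep^2)$, the map on the section is
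\begin{equation}\label{section}
\begin{gathered}
a^+=e^{-2ik}\big[a-i\ep\delta(\tfrac1v-\tfrac1w)a-\ep\gamma\bar ab\big],\qquad b^+=e^{-4ik}\big[b+\tfrac{4i\ep\delta}wb-\ep\gamma a^2\big],\\
c^+=c+i\ep\delta(\tfrac1v+\tfrac1w)c+\ep\gamma p\,\bar c .
\end{gathered}
\end{equation}
The exact map commutes with the half-period shift $(a,b,c)\mapsto(-a,b,-c)$, so the plane $a=c=0$ is invariant. By the implicit function theorem, this plane contains a fixed point with $b=O(\ep^2)$. We move it to the origin and set $K=\Gamma(0)$. It represents an exact traveling wave that is invariant under $\tau\to\tau+\pi$. This wave therefore has the form $P(\tau+Kn)\hy$, with $P$ of period $\pi$ and $P=\frac12\ep w^{-1/2}\cos2\tau+O(\ep^2)$.

\emph{Exact resonance.} By the half-period symmetry, the linearization at the fixed point does not couple $b$ to $(a,c)$. The numbers $e^{2ik},e^{-2ik},1$ are distinct, and $e^{4ik}\ne e^{-4ik}$ because $k\ne3\pi/4$. Hence a real-linear change of variables $I+O(\ep^2)$, respecting the symmetry, decouples the three variables at linear order and gives $a\mapsto\lambda a$ and $b\mapsto\lambda'b$.

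We claim that $|\lambda|=|\lambda'|=1$. For two solutions $Y,Z$ of the linearization of Eq.~\ref{rows} about a solution $U$, the Wronskian
\begin{equation*}
\Theta(Y,Z)=\langle Y_n\cdot S_nZ_{n+1}-Z_n\cdot S_nY_{n+1}\rangle,\qquad S_n=\Phi'(U_{n+1}-U_n),
\end{equation*}
is independent of $n$, because $S_n$ is symmetric. Integration by parts gives $dJ(Z)=-\omega\,\Theta(\partial_\tau U,Z)$. The derivative of the section map is a step of the linearized recurrence, followed by a shift of $\tau$ and the addition of a multiple of $\partial_\tau U$. Since $dJ=0$ on the section, this derivative preserves $\Theta$. For small $\ep$, the form $\Theta$ is nondegenerate on the $a$ plane and on the $b$ plane, because the corresponding linear waves carry nonzero power. Each of these two blocks thus has determinant one, which proves the claim.

By Eq.~\ref{section}, $\arg(\lambda'/\lambda^2)=2\ep\delta(1/v+1/w)+O(\ep^2)$, and this is continuous in $\delta$. We can therefore choose $\delta=O(\ep)$ so that $\lambda'=\lambda^2$ exactly. Then $\omega=\omega_*+O(\ep^2)$, $K=k+O(\ep^2)$ and $\lambda=e^{-2ik}+O(\ep^2)$. Taylor's theorem gives
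\begin{equation}\label{tuned}
\begin{gathered}
a^+=\lambda(a-\ep\gamma\bar ab)+O(\ep^2|z|^2+\ep|c|^2|z|),\qquad b^+=\lambda^2(b-\ep\gamma a^2)+O(\ep^2|z|^2+\ep|c|^2|z|),\\
c^+=c+\ep\gamma p\,\bar c+O(\ep^2|z|+\ep|c|^2|z|).
\end{gathered}
\end{equation}

\emph{Correction near the edge.} Any sequence $z_n$ in the section, with the phases $\varphi_0=0$ and $\varphi_{n+1}=\varphi_n+\Gamma(z_n)$, defines a sequence of points on the center manifold. Their first components $U_n$ are $O(\ep)$, and they solve Eq.~\ref{rows} if $z_n$ is an orbit. Let $\Pi$ project onto the harmonics $|j|\ne1,2$, so that $\Pi U_0=O(\ep^2)$. Let $\mathcal N$ be the nonlinear part of the right side of Eq.~\ref{rows}. We solve
\begin{equation}\label{layer}
(\omega^2\partial_\tau^2+\kappa)R_n-S(R_{n+1}-2R_n+R_{n-1})=\mathcal N_n(U+R)-\mathcal N_n(U)\quad(n\ge1),\qquad\Pi R_0=-\Pi U_0,
\end{equation}
in the norm $\sup_ne^{\sigma n}\|R_n\|_{H^1}$, where $\sigma>0$ is fixed with $2\cosh\sigma<\inf_{|j|\ne1,2}|m_j|$.

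The linear problem has an inverse bounded independently of $\ep$. On the range of $\Pi$ it is a Neumann series, obtained by dividing the $j$th harmonic by $m_j$. On the harmonics $1$ and $2$ it is given by summation from $n=\infty$, which also determines their values at $n=0$. The right side of Eq.~\ref{layer} has Lipschitz constant $O(\ep)$, so contraction gives $R_n=O(\ep^2e^{-\sigma n})$. The same map contracts with the weight $\sigma/2$. Comparing two solutions in that weaker norm shows that $R_0$ is continuous under termwise convergence of $(z_n)$.

If $z_n$ is an orbit, $U+R$ solves Eq.~\ref{rows}, and its edge value contains only the harmonics $1$ and $2$. It remains to find a decaying orbit for which harmonic $2$ vanishes there.

\emph{The orbit.} Let $\mathcal K$ be the set of complex data $(a_0,(\zeta_n)_{n\ge0},(h_n)_{n\ge0})$ with $|a_0-1|\le\ep^{1/4}$ and $|\zeta_n|,|h_n|\le\ep^{1/2}$. It is convex, and compact in the product topology. Given such data, define recursively
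\begin{equation*}
\rho_n=|a_n|,\qquad b_n=(1+\zeta_n)a_n^2/\rho_n,\qquad c_n=\rho_nh_n,\qquad a_{n+1}=a^+(z_n).
\end{equation*}
Eq.~\ref{tuned} gives
\begin{equation}\label{ab}
a^+=\lambda a\,[1-\ep\gamma\rho(1+\zeta)+O(\ep^2\rho)],\qquad b^+=\lambda^2\frac{a^2}\rho\,[1+\zeta-\ep\gamma\rho+O(\ep^2\rho)].
\end{equation}
In particular,
\begin{equation}\label{rho}
1/\rho_{n+1}=1/\rho_n+\ep\gamma\,[1+\re\zeta_n+O(\ep)].
\end{equation}
So the sequence stays in the section, $p=1+O(\ep^{1/2})$, and $\rho_n=r_n[1+O(\ep^{1/4})]$ with $r_n=1/(1+\ep\gamma n)$. Define $\zeta^+$ by $b^+=(1+\zeta^+)(a^+)^2/|a^+|$. By Eq.~\ref{ab},
\begin{equation*}
1+\zeta^+=(1+\zeta-\ep\gamma\rho)\,[1+\ep\gamma\rho(1+2\zeta-\re\zeta)]+O(\ep^2\rho).
\end{equation*}
Let $M$ multiply real parts by $2$ and imaginary parts by $3$. Since $|\zeta|^2\le\ep$ and $|(p-1)c|\lesssim\ep\rho$, we obtain
\begin{equation}\label{zc}
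\zeta^+(z_n)=(I+\ep\gamma\rho_nM)\zeta_n+e_n,\qquad c^+(z_n)=c_n+\ep\gamma\bar c_n+f_n,\qquad |e_n|+|f_n|\lesssim\ep^2\rho_n .
\end{equation}
By Eq.~\ref{modes}, the complex amplitude of harmonic $2$ in $U_0+R_0$ is $\frac12\ep w^{-1/2}[p(z_0)-b_0+O(\ep)]$. We write the bracket as $1+d-a_0^2/\rho_0$. This defines a continuous function $d=O(\ep+|\zeta_0|)$ on $\mathcal K$.

Now map the data to
\begin{gather*}
\hat a_0=|1+d|^{1/2}(1+d)^{1/2},\qquad\hat\zeta_n=-\sum_{m\ge n}\ \prod_{j=n}^m(I+\ep\gamma\rho_jM)^{-1}e_m,\qquad\hat h_n=\hat c_n/\rho_n,\\
\re\hat c_n=-\sum_{m\ge n}(1+\ep\gamma)^{n-1-m}\re f_m,\qquad\im\hat c_n=\sum_{0\le m<n}(1-\ep\gamma)^{n-1-m}\im f_m .
\end{gather*}
The sum $\sum_{m\ge n}2\ep\gamma\rho_m\prod_{j=n}^m(1+2\ep\gamma\rho_j)^{-1}$ telescopes and is at most one, so $\hat\zeta_n=O(\ep)$. The inequality $r_m\le r_n(1+\ep\gamma|n-m|)$ gives $\hat c_n=O(\ep r_n)$, so $\hat h_n=O(\ep)$. Also $\hat a_0=1+O(\ep^{1/2})$. Hence $\mathcal K$ is mapped into itself for small $\ep$. The series converge uniformly on $\mathcal K$, the first one because $\sum r_j=\infty$, so the map is continuous. The Schauder--Tychonoff theorem provides a fixed point.

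At the fixed point, the series and Eq.~\ref{zc} give $\zeta_{n+1}=\zeta^+(z_n)$ and $c_{n+1}=c^+(z_n)$, so $z_n$ is an orbit. Moreover $a_0^2/\rho_0=1+d$, so harmonic $2$ vanishes on the edge. Thus $U+R$ is an exact solution whose edge value is a pure first harmonic along $\hx$. Since now $\zeta_n,h_n=O(\ep)$, we have $a_0=1+O(\ep)$, and Eq.~\ref{rho} improves to $\rho_n=r_n[1+O(\ep)]$. The edge amplitude is $A_0=\ep v^{-1/2}+O(\ep^2)$, so that $\ep\gamma n_c=1+O(\ep)$.

\emph{Behavior at infinity.} It remains to show that the phase of the outgoing wave converges. By the half-period symmetry, $\Gamma$ has no term linear in $a$ or $c$. Therefore $\Gamma(z_n)=K+\ep^2\re(\beta_0b_n)+O(\ep^2r_n^2)$ with $\beta_0=O(1)$ independent of $n$. We have $\sum_{m\ge n}r_m^2=O(r_n/\ep)$ and $(1-\lambda^2)b_m=b_m-b_{m+1}+O(\ep r_m^2)$, with $\lambda^2$ bounded away from $1$. So $\sum_{m\ge n}b_m$ converges and is $O(r_n)$. It follows that
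\begin{equation*}
\varphi_n=Kn+\varphi_\infty+O(\ep r_n).
\end{equation*}
In addition, $p(z_n)-p(0)$ and $c_n$ are $O(\ep r_n)$, and $R_n=O(\ep^2r_n)$. The state with coordinates $z_n$ differs from the traveling wave by the terms displayed in Eq.~\ref{modes}, up to $O(\ep^2|z_n|)$. Put $\psi_n=-\varphi_n-\arg a_n$. By Eq.~\ref{ab}, its increments are $k+O(\ep^2)$. A shift of the time origin turns the edge value into $A_0\hx\cos\omega t$, and absorbing the constant phases into $P$ and $\psi_n$ gives Eq.~\ref{steady}.

Finally, the power transmitted by $U+R$ is the same on every row. Letting $n\to\infty$ shows that it equals the power $\omega_*^2\ep^2/2$ of the traveling wave. This proves Result 2. \hfill$\square$

\end{document}
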